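\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Clique}{\textup{\textsf{Clique}}}
\newcommand{\OV}{\textup{\textsf{OV}}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\E}{\mathbb E}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ind}{\operatorname{ind}}

\title{Exhaustive Search for Clique Is Hard to Beat in Constant Depth\\ Even with Counting Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exhaustive search detects a $k$-clique in an $n$-vertex graph with a depth-two circuit of at most $n^k$ gates, and Rossman (2008) proved that constant-depth circuits need $n^{k/4}$ gates. Such circuits cannot count, whereas the algorithms that beat exhaustive search by a polynomial factor rely on counting.

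We prove that Rossman's bound survives almost one counting gate per input bit. For every constant $k\geq28$, constant-depth circuits for $k$-\Clique{} need $n^{k/4-7}$ gates even when $n^{2-4/(k-1)}$ of their gates compute arbitrary \emph{symmetric} functions, such as majority or parity. The symmetric gates may be nested to any depth.

This follows from a query lower bound. Let an algorithm of unlimited power repeatedly choose a constant-depth circuit with $n^{k/4-7}$ gates and learn exactly how many of its outputs are true. We show that it needs $n^{2-O(1/k)}$ queries, nearly as many as it takes to read the graph. We obtain analogous bounds for hypercliques and for $k$-Orthogonal Vectors, with sizes close to that of exhaustive search.
\end{abstract}

\tableofcontents

\section{Introduction}

The hypotheses of fine-grained complexity say that certain naive algorithms cannot be improved by much. Several have recently been reported false, including the \textsf{3SUM} hypothesis~\cite{AV26} and the Exponential Time Hypothesis; see the account of Chukhin~\cite{Chu26}. This makes unconditional lower bounds more valuable, and constant-depth circuits are one of the few models in which we can prove them.

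The model has an evident weakness. Fast matrix multiplication and the new algorithms are algebraic: they add up many terms and use the exact value of the sum. A constant-depth circuit of polynomial size cannot compute even the parity of such a sum. A lower bound for these circuits therefore leaves open whether a modest ability to count would make the problem easy. We show that for detecting cliques it would not.

\subsection{Cliques in Constant Depth}

The function $k$-$\Clique^r_n$ has one input bit for each $r$-subset of $[n]$. It accepts if the resulting $r$-uniform hypergraph has a \emph{hyperclique} on $k$ vertices, that is, a $k$-set all of whose $r$-subsets are edges. For graphs ($r=2$) we write $k$-$\Clique_n$.

For constant $k$, Beame~\cite{Bea90} proved a lower bound for $k$-$\Clique_n$ whose exponent decays with the depth. Rossman~\cite{Ros08} proved the bound $\omega(n^{k/4})$ at every constant depth. His method was extended to hypercliques by Amano~\cite{Ama10} and to arbitrary patterns by Li, Razborov, and Rossman~\cite{LRR17}. Reductions carry these bounds to $k$-Orthogonal Vectors ($k$-\OV)~\cite{CLSS26,Lin26}. Our starting point is the work of Chukhin~\cite{Chu26}, who recast the method in terms of monomials and extended it to polynomially large $k$. For slowly growing $k$, his exponent for hypercliques is $(c_r-o(1))k$, where
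\[ c_r=(1-1/r)\,r^{-1/(r-1)}. \]
Here $c_2=1/4$, and $c_r\to1$ as $r\to\infty$.

These proofs use the fact that a typical gate hardly notices a change in a few random edges. A parity gate notices every change of one of its inputs.

\subsection{Circuits That Count}

A \emph{symmetric gate} outputs an arbitrary function of the number of its true inputs. Constant-depth circuits with a limited number of such gates have a long history~\cite{HG91,RW93,Bei94,CH05,Vio07,LS11,ST18}. For $N$ input bits, Lovett and Srinivasan~\cite{LS11} proved superpolynomial lower bounds that allow $N^{1-o(1)}$ symmetric gates.

The hard functions in these results lie outside $\AC$, and they must. The proofs apply a random restriction that collapses every polynomial-size constant-depth circuit. Such a restriction also collapses $k$-\Clique, which has a polynomial-size DNF. We know of no earlier lower bound of the form $n^{\Omega(k)}$ for $k$-\Clique{} that allows both arbitrary constant depth and arbitrary symmetric gates.

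\subsection{Our Results}

Our first result says that Rossman's exponent persists, up to an additive constant, with nearly quadratically many symmetric gates.

\begin{theorem}\label{thm:gates}
Let $h\geq1$ and $k\geq28$ be constants, and let $n$ be sufficiently large. Suppose that a circuit of \textsf{AND} gates, \textsf{OR} gates, and at most $n^{2-4/(k-1)}$ symmetric gates computes $k$-$\Clique_n$ from the input literals. If every path that avoids the symmetric gates contains at most $h$ gates, then the circuit has more than $n^{k/4-7}$ gates.
\end{theorem}

The total depth is not restricted here. In fact, it does not matter how the counts are processed. A \emph{counting query} of depth $h$ and size $S$ consists of a depth-$h$ \textsf{AND}/\textsf{OR} circuit with at most $S$ gates and a polynomially long list of its gates and input literals, called its \emph{outputs}. The answer is the number of true outputs. A \emph{query algorithm} is deterministic, sees its input only through such queries, and may choose each query as an arbitrary function of the earlier answers.

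\begin{theorem}\label{thm:main}
Let $h\geq1$, $r\geq2$, and $k\geq8r+12$ be constants, and let $n$ be sufficiently large. Every algorithm that decides $k$-$\Clique^r_n$ by counting queries of depth $h$ and size $n^{c_rk-2r-3}$ makes more than
\[ n^{r-2k/\binom kr} \]
queries on some input.
\end{theorem}

Neither parameter has much room to grow. With $\binom nr$ trivial queries one reads the whole input, and one query of size $n^k$ solves the problem. Thus, for large $r$ and much larger $k$, an algorithm must come close to one of two naive strategies: reading everything, or searching exhaustively inside a query.

For graphs, the permitted queries include the exact number of copies of any pattern on fewer than $k/4-7$ vertices, in any prescribed set of positions. They also include the number of tuples satisfying any fixed first-order formula with that many variables and arbitrary numerical predicates.

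\paragraph{Growing cliques and compression.} Theorem~\ref{thm:main} has the following consequence for cliques of unbounded size, however slowly the size grows.

\begin{corollary}\label{cor:growing}
Let $\varepsilon>0$, and let $k=k(n)\leq n/2$ tend to infinity. No algorithm decides $k$-$\Clique_n$ by $n^{2-\varepsilon}$ counting queries of constant depth and polynomial size. In particular, polynomial-size constant-depth circuits with $n^{2-\varepsilon}$ symmetric gates cannot compute $k$-$\Clique_n$. They cannot even output $n^{2-\varepsilon}$ bits that determine its value.
\end{corollary}

Dell and van Melkebeek~\cite{DvM14} proved that \Clique{} has no polynomial-time compression to $n^{2-\varepsilon}$ bits unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$. The last statement of the corollary is an unconditional analogue. Earlier unconditional bounds of this kind concern functions such as parity and majority~\cite{DI06,CS12,OS15}.

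\paragraph{Application to Orthogonal Vectors.} In $k$-$\OV_{n,d}$, one is given $k$ lists of $n$ vectors from $\{0,1\}^d$ and asks for one vector from each list such that their coordinatewise product vanishes. Choudhury, Limaye, Sreenivasaiah, and Srinivasan~\cite{CLSS26} proved the bound $n^{k-\varepsilon}$ for constant-depth circuits in dimension $n^\varepsilon$. Through their reduction, this bound also tolerates polynomially many counts.

\begin{corollary}\label{cor:ov}
For all $h\geq1$, $k\geq2$, and $0<\varepsilon<1$, there is $\delta>0$ such that, for sufficiently large $n$, deciding $k$-$\OV_{n,\lceil n^\varepsilon\rceil}$ takes more than $n^\delta$ counting queries of depth $h$ and size $n^{k-\varepsilon}$.
\end{corollary}

Our results do not cover circuits with an unlimited number of parity gates. That problem remains open (Section~\ref{sec:open}).

\paragraph{Organization.} Section~\ref{sec:overview} outlines the proof, and Section~\ref{sec:prelim} states the known results that we use. Section~\ref{sec:planting} analyzes one fixed circuit on our hard instances. Section~\ref{sec:queries} handles adaptivity and proves Theorem~\ref{thm:main}. Section~\ref{sec:applications} derives the other results.

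\section{Overview of Our Techniques}\label{sec:overview}

We describe the case of graphs and write $\ell=\binom k2$. Earlier proofs plant one clique and show that the circuit cannot notice it. An exact count does notice it, since the number of edges changes. We therefore plant many cliques, and show that the counts cannot reveal whether one of them is complete.

\paragraph{Step 1: plant many cliques.} Take a sparse random graph with no $k$-clique and choose $M=n^{2-O(1/k)}$ random $k$-sets. Turn the $\ell$ edges inside each set into variables. After a few sets are discarded, $k$-\Clique{} becomes an \textsf{OR} of \textsf{AND}s of $\ell$ variables each. This is the set intersection function for $\ell$ players, which has linear deterministic communication complexity in the number-on-the-forehead model~\cite{RY15}.

\paragraph{Step 2: low degree makes counting cheap.} Suppose that every output of a query is a polynomial of degree less than $\ell$ in the planted variables. Then each monomial is seen entirely by some player. As observed by H{\aa}stad and Goldmann~\cite{HG91}, the players can then compute the sum with $O(\log n)$ bits of communication. So it suffices to keep the degrees below $\ell$.

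\paragraph{Step 3: a fixed circuit has few critical monomials.} Following~\cite{Ros08,LRR17,Chu26}, we look at the first place where a circuit multiplies two harmless monomials into one that has degree at least $\ell$ or covers many vertices of one planted clique. We call such a monomial \emph{critical}. A fixed small circuit probably has none, but the failure probability is only polynomially small. That is not enough, because an adaptive algorithm has exponentially many circuits at its disposal.

We prove instead that a fixed circuit has $\Omega(M)$ disjoint critical monomials with probability $2^{-\omega(M)}$. A critical monomial uses only a sparse part of each clique. A second moment estimate shows that these parts can be hidden among the free variables of an independent random restriction. The multi-switching lemma~\cite{Has14} then leaves each gate with few candidate monomials, and the planted parts rarely match them.

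\paragraph{Step 4: use only a random sample of the cliques.} The players remove a critical monomial by announcing the variables of the cliques that it meets. This changes the circuit and may create new critical monomials. There are too many possible sequences of announcements for a union bound. So we let only a random $1/\log^2n$ fraction of the cliques carry input, but search for critical monomials among \emph{all} the cliques. Short sequences of announcements are now few enough for Step~3, so the search meets only a small fraction of all the cliques. Since it does not know which cliques carry input, it also meets only a small fraction of those.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base two. We identify a hypergraph with its set of edges, and $\mu_p$ is the distribution that includes each $r$-subset of $[n]$ independently with probability $p$. Asymptotic notation refers to $n\to\infty$ with all other parameters fixed, and $n$ is always sufficiently large.

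\subsection{Circuits and Monomials}

Unless stated otherwise, a circuit has literals and constants as inputs, and \textsf{AND} and \textsf{OR} gates of unbounded fan-in, without repeated wires. It may have many outputs. A \emph{depth-$h$} circuit has at most $h$ gates on every path. We fix an order of the inputs of each gate. A \emph{prefix} of a gate is the \textsf{AND}, or respectively the \textsf{OR}, of its first $j$ inputs for some $j\geq1$. The prefixes of a circuit are the prefixes of its gates.

A counting query has at most $n^c$ outputs, repetitions allowed, where $c$ is an arbitrary constant. The value of $c$ affects only how large $n$ must be.

A set $T$ of variables is a \emph{monomial} of a Boolean function $f$ if its coefficient in the multilinear real polynomial of $f$ is nonzero. This coefficient is $\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}f(T')$, an integer of absolute value at most $2^{|T|}$. It does not change when variables outside $T$ are set to zero. Since $f\wedge g=fg$ and $f\vee g=f+g-fg$, a monomial of either function is a monomial of $f$, a monomial of $g$, or a union of one of each.

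For a function $f$ of the edges and a hypergraph $G$, let $f^G$ be the function obtained by setting the edges of $G$ to one and leaving the other edges free.

\subsection{Switching and Communication}

The random restriction $\mathcal R_\pi$ independently leaves each variable free with probability $\pi$, and otherwise gives it a uniformly random value. We use H{\aa}stad's multi-switching lemma; see also~\cite{IMP12,ST18}.

\begin{theorem}[\cite{Has14}]\label{thm:switch}
There is an absolute constant $C$ with the following property. Consider $m$ CNFs or DNFs of width at most $w$, an integer $\tau\geq1$, and $\rho\sim\mathcal R_\pi$. Except with probability at most $m(C\pi w)^\tau$, there is a decision tree of depth at most $\tau$ such that, at each of its leaves, each of the $m$ formulas restricted by $\rho$ has a decision tree of depth at most $\lceil\log(2m)\rceil$.
\end{theorem}

In the \emph{number-on-the-forehead} model, $\ell$ players receive a matrix $z\in\{0,1\}^{m\times\ell}$. Player $e$ sees every column except column $e$, and the players communicate by broadcast.

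\begin{theorem}[Rao and Yehudayoff~\cite{RY15}]\label{thm:ry}
Every deterministic number-on-the-forehead protocol for $\bigvee_{i\leq m}\bigwedge_{e\leq\ell}z_{i,e}$ communicates $\Omega(m/4^\ell)$ bits.
\end{theorem}

\section{Planting Many Hypercliques}\label{sec:planting}

In this section and the next, fix $h\geq1$, $r\geq2$, and $k\geq8r+12$. Put $P=\binom{[k]}r$ and $\ell=|P|$, and define
\[ \theta_0=\frac k\ell,\qquad \theta=\frac{k+1}\ell,\qquad \zeta=\Bigl(2-\frac1r\Bigr)\theta_0,\qquad \eta=\zeta-\theta,\qquad \lambda=r-\zeta, \]
\[ s=\lfloor r^{-1/(r-1)}k\rfloor,\qquad \kappa=c_rk-r-2,\qquad M=\lfloor n^\lambda\rfloor. \]
We will plant $M$ hypercliques in a random hypergraph of density slightly above $n^{-\theta}$. Since $r^{-1/(r-1)}\geq1/2$, we have $s\geq4r+6$ and $\kappa\geq r+1$. Since $\ell\geq\binom k2$, we have $0<\eta<\zeta<1$. We will often use
\begin{equation}\label{eq:edges}
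\theta_0\binom vr\leq v\Bigl(\frac vk\Bigr)^{r-1}\quad\text{for }0\leq v\leq k,\qquad\text{and in particular}\quad\theta_0\binom sr\leq\frac sr.
\end{equation}

\subsection{Pieces and Critical Monomials}

A \emph{piece} is a set $F\subseteq P$. Let $v(F)$ be the number of vertices that its edges cover. A piece is \emph{small} if $v(F)\leq s$, and \emph{tame} if it is a union of two small pieces. Subsets of tame pieces are tame. For nonempty $F$, put
\[ \cost(F)=v(F)-\theta|F|-\lambda. \]
Roughly, a given copy of $F$ is $n^{\cost(F)}$ times less likely to lie in one planted hyperclique than in a random hypergraph of density $n^{-\theta}$.

\begin{lemma}\label{lem:cost}
Let $F$ be a nonempty piece.
\begin{enumerate}
\item[(a)] If $F$ is small, then $\cost(F)\geq\eta|F|$.
\item[(b)] If $F$ is tame but not small, then $\cost(F)\geq\kappa$.
\item[(c)] If $|F|\leq\ell/2$, then $\cost(F)\geq0$.
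\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=v(F)$.

(a) We have $\cost(F)-\eta|F|\geq\psi(v)$, where $\psi(x)=x-\zeta\binom xr-\lambda$. The function $\psi$ is concave on the nonnegative integers, and $\psi(r)=0$. By~\eqref{eq:edges}, $\psi(s)\geq s(1-1/r)^2-r\geq0$. Hence $\psi\geq0$ on $\{r,\ldots,s\}$.

(b) This is the computation of~\cite[Lemma~4.4]{Chu26}. The function $\Phi(x)=x-\theta_0\binom xr$ is concave. By~\eqref{eq:edges},
\[ \Phi(s)-\Phi(s-1)=1-\frac rs\,\theta_0\binom sr\geq0, \]
so $\Phi$ is nondecreasing on $\{0,\ldots,s\}$. Let $F$ be the union of small pieces on vertex sets $V_1$ and $V_2$, and put $j=|V_2\setminus V_1|$. Counting the $r$-subsets of $V_1$ and $V_2$ gives
\[ v-\theta_0|F|\geq\Phi(|V_1|)+\bigl(\Phi(|V_2|)-\Phi(|V_2|-j)\bigr). \]
The first term is at least $\Phi(s-j)$, because $s-j<|V_1|\leq s$. The second is at least $\Phi(s)-\Phi(s-j)$, by concavity. Thus $v-\theta_0|F|\geq\Phi(s)\geq s(1-1/r)\geq c_rk-1$. The claim follows from $(\theta-\theta_0)|F|\leq1$ and $\lambda\leq r$.

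(c) By (a), we may assume $v>s$. If $v\leq3k/4$, then~\eqref{eq:edges} gives $v-\theta|F|\geq v/4-1\geq r$. Otherwise, $v-\theta|F|\geq3k/4-(k+1)/2\geq r$.
\end{proof}

The planted edges will be indexed by $[M]\times P$. The \emph{pieces} of a set $E\subseteq[M]\times P$ are the sets $E(i)=\{e:(i,e)\in E\}$, and its \emph{support} consists of the indices $i$ with $E(i)\neq\varnothing$. We call $E$ \emph{good} if $|E|<\ell$ and all its pieces are small. We call $E$ \emph{critical} if it is a union of two good sets but is not itself good.

A critical set $E$ has fewer than $2\ell$ elements, and its pieces are tame. Moreover,
\begin{equation}\label{eq:critical}
\sum_{i:\,E(i)\neq\varnothing}\cost(E(i))\geq\kappa.
\end{equation}
Indeed, all terms are positive. If some piece is not small, then Lemma~\ref{lem:cost}(b) applies. Otherwise $|E|\geq\ell$, and the sum is at least $\eta\ell=(1-1/r)k-1\geq\kappa$.

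\subsection{Few Candidate Monomials}

Let $D$ be a circuit on the edge variables, and let $\tau\geq1$ be an integer. A pair of hypergraphs $(G,\Gamma)$ is \emph{simple} for $D$ and $\tau$ if there are a set $Q$ of at most $(h+3)\tau$ edges and a family $\mathcal K$ of at most $n^{\kappa-1/2}$ sets of edges with the following property:
\begin{quote}
for every prefix $f$ of $D$, every monomial $T\subseteq\Gamma\setminus(G\cup Q)$ of $f^G$ with $|T|\leq2\ell$ belongs to $\mathcal K$.
\end{quote}

The next lemma fixes the densities $p$ and $q$ for the rest of the proof. It iterates Theorem~\ref{thm:switch} in the usual way (compare~\cite{BKST19}), and treats all prefixes of a gate together, as in~\cite{LRR17}.

\begin{lemma}\label{lem:simple}
There are $p,q\in(0,1)$, depending only on $n,h,k,r$, with
\[ n^{-\theta}\leq p\leq n^{-(k+1/2)/\ell}\qquad\text{and}\qquad q\geq n^{-\theta}, \]
such that the following holds. For every depth-$h$ circuit $D$ with at most $n^{\kappa-1}$ gates and every integer $\tau\geq1$, independent $G\sim\mu_p$ and $\Gamma\sim\mu_q$ form a simple pair, except with probability $n^{O(1)}(\log n)^{-\tau}$.
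\end{lemma}

\begin{proof}
For a gate $g$ of $D$, let $\ind(g)$ be the position of its first false input if $g$ is an \textsf{AND}, and of its first true input if $g$ is an \textsf{OR}. Put $\ind(g)=0$ if there is no such input. The number $\ind(g)$ has $O(\log n)$ binary digits and determines every prefix of $g$.

Replace each edge variable by the \textsf{AND} of $a=\lceil\frac{k+1/2}\ell\log n\rceil$ new variables, which we call \emph{bits}. Each digit of $\ind(g)$ is an \textsf{OR} of \textsf{AND}s of inputs of $g$ and their negations. So all digits, for all $g$, are computed from the bits by one circuit $D'$ of depth $h+3$ with $m=n^{O(1)}$ gates. Put $w=\lceil\log(2m)\rceil$ and $\pi=(\log n)^{-3}$.

Apply $h+3$ independent restrictions from $\mathcal R_\pi$ to the bits. After $j$ of them, we maintain a common decision tree of depth at most $j\tau$, at whose leaves all gates of $D'$ of depth at most $j$ have decision trees of depth at most $w$. At each leaf, the gates of depth $j+1$ are CNFs or DNFs of width $w$. We restrict the common tree by the next restriction and extend it by applying Theorem~\ref{thm:switch} at each leaf. This step fails with probability at most
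\[ 2^{j\tau}m(C\pi w)^\tau\leq m(\log n)^{-\tau}. \]

The composed restriction is distributed as $\mathcal R_\sigma$, where $\sigma=\pi^{h+3}$. Let $G$ consist of the edges whose bits are all fixed to one. Let $\Gamma'$ consist of the other edges that have no bit fixed to zero. Define $p$ and $q$ by
\[ p=\Bigl(\frac{1-\sigma}2\Bigr)^a,\qquad (1-p)q=\Bigl(\frac{1+\sigma}2\Bigr)^a-p. \]
Then $(G,\Gamma')$ is distributed as $(G,\Gamma\setminus G)$ in the statement. Also $p=(1-o(1))2^{-a}$ and $q\geq\sigma2^{-a}$, which give the required bounds.

Suppose that no step fails. Follow the common tree, answering zero to every query. Let $Q$ be the set of edges that own a queried bit. Given values for the edges of $\Gamma'\setminus Q$, assign to the free bits of each such edge the value of that edge, and set all other free bits to zero. Every such assignment reaches the same leaf. Hence, with $G$ set to one and all edges outside $G\cup(\Gamma'\setminus Q)$ set to zero, each $\ind(g)$ has a decision tree of depth $d=O(\log^2n)$ in the edges of $\Gamma'\setminus Q$.

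Every prefix of $g$ is a sum of indicators of leaves of this tree. A monomial of a leaf indicator consists of variables on the path to that leaf, and includes all those that were answered by one. At most $(d+1)^{2\ell}$ paths have at most $2\ell$ ones, and each contributes at most $(d+1)^{2\ell}$ monomials of size at most $2\ell$. Collecting these monomials over all gates gives a family $\mathcal K$ of size $n^{\kappa-1}(\log n)^{O(1)}\leq n^{\kappa-1/2}$.
\end{proof}

\subsection{The Planted Hypercliques Rarely Interact}

Let $G\sim\mu_p$. Let $\phi_1,\ldots,\phi_M\colon[k]\to[n]$ be uniformly random injections, independent of each other and of $G$. For $E\subseteq[M]\times P$, put $\phi(E)=\{\phi_i(e):(i,e)\in E\}$. Let $U=\phi([M]\times P)$ be the union of the planted hypercliques.

An index $i$ is \emph{clean} if
\begin{itemize}
\item $\phi_i(P)$ is disjoint from $G$ and from every $\phi_j(P)$ with $j\neq i$, and
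\item no edge of $\phi_i(P)$ lies in a $k$-vertex hyperclique of $G\cup U$ other than $\phi_i([k])$.
\end{itemize}
A hypergraph $H$ is \emph{thin} if, for every tame piece $F$, a uniformly random injection $\chi\colon[k]\to[n]$ satisfies $\Pr[\chi(F)\subseteq H]\leq n^{-\theta|F|}$. Subsets of thin hypergraphs are thin.

\begin{lemma}\label{lem:clean}
With probability $1-o(1)$, the hypergraph $U$ is thin, $G$ has no hyperclique on $k$ vertices, and at least $M/2$ indices are clean.
\end{lemma}

\begin{proof}
Fix an injection $\chi$ and a nonempty piece $F$. The sum over $i$ of the probability that $\chi(F)\subseteq\phi_i(P)$ is
\begin{equation}\label{eq:onepiece}
O(Mn^{-v(F)})=O(n^{-\theta|F|-\cost(F)}).
\end{equation}
If $\chi(F)\subseteq U$, then $F$ can be partitioned into parts whose images lie in planted hypercliques with distinct indices. If $F$ is tame, then every part has cost at least $\eta$. By independence, $\Pr[\chi(F)\subseteq U]=O(n^{-\theta|F|-\eta})$. Averaging over $\chi$ and applying Markov's inequality shows that $U$ is thin with probability $1-o(1)$.

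The expected number of hypercliques in $G$ is at most $n^kp^\ell\leq n^{-1/2}$.

Next we count the hypercliques of $G\cup U$ that are not planted. The edges of such a hyperclique can be partitioned into a part in $G$ and parts in distinct planted hypercliques, where no planted part is all of $P$. There are $O(1)$ partitions of $P$. By~\eqref{eq:onepiece} and Lemma~\ref{lem:cost}(c), a planted part $F$ with $|F|\leq\ell/2$ contributes a factor $O(p^{|F|})$ to the probability. So a partition with no larger planted part contributes $O(n^kp^\ell)=o(1)$ to the expected count.

Otherwise there is exactly one larger planted part $F\neq P$, and the contribution is
\[ O\bigl(M\,n^{k-v}p^{\ell-|F|}\bigr),\qquad\text{where }v=v(F). \]
If $v=k$, this is $O(Mp)=o(M)$. If $v<k$, then $p\leq n^{-\theta_0}$ and~\eqref{eq:edges} give
\[ n^{k-v}p^{\ell-|F|}\leq n^{-v+\theta_0\binom vr}\leq n^{-v(1-v/k)}=o(1). \]
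Thus the expected number of hypercliques that are not planted is $o(M)$.

An index violates the first condition of cleanness with probability $O(p+Mn^{-r})=o(1)$. Among the remaining indices, each hyperclique that is not planted spoils at most $\ell$, and the planted ones spoil none. Markov's inequality completes the proof.
\end{proof}

\subsection{Many Critical Monomials Are Exponentially Unlikely}

Let $D$ be a circuit and $I\subseteq[M]$. A \emph{critical packing} for $D$ in $I$ is a collection of critical sets $E_j\subseteq I\times P$ such that
\begin{itemize}
\item their supports are disjoint, and $(i,e)\mapsto\phi_i(e)$ is injective on their union;
\item each $\phi(E_j)$ is a monomial of $f^G$ for some prefix $f$ of $D$, which may depend on $j$.
\end{itemize}

\begin{lemma}\label{lem:packing}
Fix $\beta>0$. For sufficiently large $n$, the following holds for every $I\subseteq[M]$ and every depth-$h$ circuit $D$ with at most $n^{\kappa-1}$ gates. Over the choice of $G$ and $(\phi_i)_{i\in I}$, the probability that $\phi(I\times P)$ is thin and $D$ has a critical packing in $I$ with at least $\beta M$ members is at most $4^{-M}$.
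\end{lemma}

\begin{proof}
The union $X$ of a critical packing has tame pieces, and there are at most $2^{\ell M}$ choices for it. So it suffices to fix such an $X$ and to prove the bound $2^{-\omega(M)}$, uniformly in $X$, $I$, and $D$, for packings with union $X$.

Put $H=\phi(X)$. Draw an independent $\Gamma_0\sim\mu_q$, and put $\Gamma=\Gamma_0\cup H$. Let $\tau=\lfloor\beta M/(2h+6)\rfloor$. For each simple pair, fix a choice of $Q$ and $\mathcal K=\mathcal K(G,\Gamma)$. For other pairs, put $\mathcal K(G,\Gamma)=\varnothing$.

\medskip\noindent\emph{The pair $(G,\Gamma)$ is almost always simple.} For fixed $H$, the hypergraph $\Gamma_0\cup H$ is distributed as $\Gamma_0$ conditioned on containing $H$. Therefore
\[ \Pr[H\text{ thin},\ (G,\Gamma)\text{ not simple}]=\E\bigl[\mathbf1[(G,\Gamma_0)\text{ not simple}]\cdot Z(\Gamma_0)\bigr], \]
where
\[ Z(\Gamma_0)=\E_H\bigl[\mathbf1[H\text{ thin}]\,\mathbf1[H\subseteq\Gamma_0]\,q^{-|H|}\bigr]. \]
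For an independent copy $H'$ of $H$, we have $\E Z^2=\E\bigl[\mathbf1[H,H'\text{ thin}]\,q^{-|H\cap H'|}\bigr]$. Fix a thin $H'$. The injections are independent, the pieces $X(i)$ are tame, and $q\geq n^{-\theta}$. Hence
\[ \E_H\,q^{-|H\cap H'|}\leq\prod_{i\in I}\ \sum_{F\subseteq X(i)}q^{-|F|}\Pr[\phi_i(F)\subseteq H']\leq2^{\ell M}. \]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:simple},
\[ \Pr[H\text{ thin},\ (G,\Gamma)\text{ not simple}]\leq\bigl(2^{\ell M}n^{O(1)}(\log n)^{-\tau}\bigr)^{1/2}=2^{-\omega(M)}. \]

\medskip\noindent\emph{Few planted sets are candidates.} Suppose that $(G,\Gamma)$ is simple and that a packing with union $X$ has at least $\beta M$ members. Their images are disjoint subsets of $\Gamma\setminus G$, and $|Q|\leq\beta M/2$. So at least $b=\lceil\beta M/2\rceil$ of the images avoid $Q$, and these belong to $\mathcal K(G,\Gamma)$.

Each member of the packing equals $X\cap(J\times P)$, where $J$ is its support. Fix disjoint sets $J_1,\ldots,J_b$ such that each $E_j=X\cap(J_j\times P)$ is critical and has support $J_j$. Let $\mathcal E$ be the event that $(i,e)\mapsto\phi_i(e)$ is injective on $\bigcup_jE_j$ and that $\phi(E_j)\in\mathcal K(G,\Gamma)$ for all $j$.

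Condition on $G$ and on the injections with indices outside $\bigcup_jJ_j$. Let $H_1$ be the part of $H$ that these injections determine. Put $v_j=\sum_{i\in J_j}v(X(i))$. For disjoint sets of edges $T_1,\ldots,T_b$ with $|T_j|=|E_j|$, we have
\[ \Pr[\phi(E_j)=T_j\text{ for all }j]\leq\prod_jC_1n^{-v_j}, \]
where $C_1$ is a constant, because each $T_j$ covers $O(1)$ vertices. Writing $T=\bigcup_jT_j$, and again viewing $\Gamma_0\cup T$ as a conditioned sample, we also have
\[ \Pr_{\Gamma_0}\bigl[T_j\in\mathcal K(G,\Gamma_0\cup H_1\cup T)\text{ for all }j\bigr]\leq q^{-|T|}\Pr_{\Gamma_0}\bigl[T_j\in\mathcal K(G,\Gamma_0\cup H_1)\text{ for all }j\bigr]. \]
The family on the right does not depend on $T_1,\ldots,T_b$. So the probabilities on the right, summed over all $(T_1,\ldots,T_b)$, total at most $n^{(\kappa-1/2)b}$. Using~\eqref{eq:critical}, we obtain
\[ \Pr[\mathcal E]\leq\prod_jC_1n^{-v_j+\theta|E_j|+\kappa-1/2}\leq\prod_jC_1n^{-\lambda|J_j|-1/2}. \]
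Each $J_j$ has size less than $2\ell$, and there are at most $n^{\lambda d}$ supports of size $d$. Summing over $J_1,\ldots,J_b$ gives at most $(2\ell C_1n^{-1/2})^b=2^{-\omega(M)}$.
\end{proof}

\section{Counting Queries at Every Fixed Depth}\label{sec:queries}

We now prove Theorem~\ref{thm:main}. Suppose that an algorithm decides $k$-$\Clique^r_n$ by $t=\lfloor n^{r-2\theta_0}\rfloor$ counting queries of depth $h$ and size $S=n^{\kappa-r-1}$. View it as a complete tree of depth $t$. Each inner node carries a query and has one child for each answer between $0$ and $n^c$. Each leaf carries a verdict and, for convenience, the empty circuit.

By Theorem~\ref{thm:ry}, there is a constant $\delta\in(0,1)$ such that, for all large $m$, the function in that theorem requires $\delta m$ bits with $\ell$ players. Put
\[ \alpha=\frac\delta{10\ell},\qquad \beta=\frac{\alpha\,2^{-\ell-2}}{12\ell},\qquad K=\log^2n,\qquad L=\Bigl\lfloor\frac{\alpha M}K\Bigr\rfloor. \]
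Since $r-2\theta_0=\lambda-\theta_0/r$, we have $t\log n=o(L)$.

\subsection{Fixing the Planting}

A \emph{history} is a sequence of at most $M/K$ entries. Each entry is either an answer to a query, or a pair $(i,F)$ with $i\in[M]$ and $F\subseteq P$. At most $t$ entries are answers. There are $n^{O(M/K)}=2^{o(M)}$ histories.

An initial segment of a history determines a node of the tree, reached by following its answers. It also determines a hypergraph $B$, the union of $\phi_i(F)$ over its pairs. Take the circuit at this node and substitute ones for the edges of $B$. The \emph{circuit of the history} is the disjoint union of these circuits over all initial segments. It has depth $h$ and at most $MS\leq n^{\kappa-1}$ gates. Call an index \emph{unused} if it appears in no pair of the history.

\begin{lemma}\label{lem:fix}
There are $G$ and $\phi_1,\ldots,\phi_M$ that satisfy the conclusions of Lemma~\ref{lem:clean} and have the following property. For every history, every critical packing for its circuit in its unused indices has fewer than $\beta M$ members.
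\end{lemma}

\begin{proof}
Fix a history and condition on the injections that it names. Its circuit is then fixed, while $G$ and the other injections keep their distribution. By Lemma~\ref{lem:packing}, the probability that $U$ is thin and the property fails for this history is at most $4^{-M}$. Take a union bound over the histories and apply Lemma~\ref{lem:clean}.
\end{proof}

From now on, fix such a planting, and let $\mathcal C$ be the set of clean indices.

\subsection{Marking the Critical Monomials}

For a set $A\subseteq\mathcal C$ of \emph{active} indices, consider the following procedure. It keeps a node $u$ of the tree, a set $W\subseteq\mathcal C$ of \emph{marked} indices, and a hypergraph $B$. Initially, $u$ is the root and $W=B=\varnothing$. It repeats the following until $u$ is a leaf.
\begin{enumerate}
\item Suppose that there is a critical set $E\subseteq(\mathcal C\setminus W)\times P$ such that $\phi(E)$ is a monomial of $f^{G\cup B}$ for a prefix $f$ of the circuit at $u$. Take the first such $E$ in a fixed order and mark its support. For each active $i$ in the support, in increasing order, receive a piece $F_i\subseteq P$ and add $\phi_i(F_i)$ to $B$.
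\item If there is no such set, receive an answer and move $u$ to the corresponding child.
\end{enumerate}
The choice of $E$ does not depend on which unmarked indices are active.

\begin{lemma}\label{lem:active}
There is a set $A\subseteq\mathcal C$ with $|A|\geq M/(4K)$ for which the procedure marks at most $L$ active indices, whatever pieces and answers it receives.
\end{lemma}

\begin{proof}
Make each clean index active independently with probability $1/K$. Then $|A|\geq M/(4K)$ with probability $1-o(1)$.

Interrupt the procedure at the end of the first step after which more than $L$ active indices are marked. It then receives at most $L+2\ell$ pieces and at most $t$ answers. Fix in advance a list of $L+2\ell$ pieces and a list of $t$ answers, to be handed out in order. The number of choices for the two lists is at most
\[ 2^{\ell(L+2\ell)}(n^c+1)^t\leq2^{(\ell+1)L}. \]

We claim that, for every $A$, the interrupted procedure marks at most $4\ell\beta M$ indices. The received answers and pairs $(i,F_i)$ form a history, because $t+L+2\ell\leq M/K$. Consider the chosen sets $E$ whose supports contain no active index. Their supports are disjoint and consist of clean, unused indices. Each of them was found for the node $u$ and the hypergraph $B$ of some initial segment of the history. So these sets form a critical packing for the circuit of the history, and by Lemma~\ref{lem:fix} there are fewer than $\beta M$ of them. There are at most $L+2\ell\leq\beta M$ other chosen sets. Each support has fewer than $2\ell$ indices, and the claim follows.

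With the two lists fixed, the procedure examines whether an index is active only when it marks that index. It therefore reads at most $4\ell\beta M$ independent coins, each of which succeeds with probability $1/K$. The probability of at least $L$ successes is at most
\[ \Bigl(\frac{4\mathrm e\ell\beta M}{KL}\Bigr)^L\leq\Bigl(\frac{12\ell\beta}\alpha\Bigr)^L=2^{-(\ell+2)L}. \]
By a union bound over the lists, the procedure is never interrupted, except with probability at most $2^{-L}$ over $A$.
\end{proof}

\subsection{From Queries to a Protocol}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A$ from Lemma~\ref{lem:active}. For $z\in\{0,1\}^{A\times P}$, put
\[ G_z=G\cup\{\phi_i(e):z_{i,e}=1\}. \]
Since $G$ has no hyperclique on $k$ vertices, any such hyperclique of $G_z$ uses an edge $\phi_i(e)$ with $i\in A$. Since $i$ is clean, this hyperclique is $\phi_i([k])$, and all its edges come from row $i$ of $z$. Hence
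\[ k\text{-}\Clique^r_n(G_z)=\bigvee_{i\in A}\bigwedge_{e\in P}z_{i,e}. \]

We give a number-on-the-forehead protocol for this function, with one player for each $e\in P$. The players run the marking procedure, whose state is public. When it asks for a piece $F_i$, two players announce row $i$ of $z$ between them, using $\ell$ bits, and supply $F_i=\{e:z_{i,e}=1\}$. When it asks for an answer, they supply the true answer to the query at $u$ on $G_z$. It remains to show that they can compute this answer cheaply.

At that moment, set the edges of $G\cup B$ to one, keep the distinct edges $\phi_i(e)$ with $i\in\mathcal C\setminus W$ as variables, and set all other edges to zero. We identify these variables with $(\mathcal C\setminus W)\times P$. No restricted prefix of the circuit at $u$ has a critical monomial, since otherwise the procedure would have marked it.

It follows that all monomials of all restricted gates are good. This is the tracing argument of~\cite[Lemma~4.1]{Chu26}. The monomials of literals and constants are good. Proceeding in topological order, each prefix is either an input of its gate, or the \textsf{AND} or \textsf{OR} of the previous prefix and one more input. So each of its monomials is a union of two good sets. As it is not critical, it is good.

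The hypergraph $G_z$ arises from this restriction by setting the inactive variables to zero and the active ones according to $z$. Summing over the outputs, we see that the answer to the query is a publicly known integer polynomial in $z$ of degree less than $\ell$. Its coefficients have absolute value at most $2^\ell n^c$. Each monomial misses some column of $z$, and we assign it to the first player whose column it misses. Each player announces the sum of the terms assigned to them. This sum is an integer of absolute value $n^{O(1)}$, so the answer costs $O(\log n)$ bits in total.

The procedure ends at the leaf that the algorithm reaches on $G_z$, so the protocol is correct. By Lemma~\ref{lem:active}, its cost is at most
\[ \ell L+O(t\log n)\leq\frac{2\ell\alpha M}K=\frac{\delta M}{5K}<\delta|A|. \]
This contradicts Theorem~\ref{thm:ry}.
\end{proof}

\section{Symmetric Gates, Compression, and Orthogonal Vectors}\label{sec:applications}

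\begin{proof}[Proof of Theorem~\ref{thm:gates}]
Suppose that the circuit has at most $n^{k/4-7}$ gates. Evaluate its symmetric gates in topological order. Once the earlier ones are replaced by their values, the inputs of the next one are computed by a depth-$h$ circuit. So one counting query determines its value. A last query determines the output of the circuit.

This gives an algorithm with at most $n^{2-4/(k-1)}+1$ queries. The proof of Theorem~\ref{thm:main} uses the number $t$ of queries only through $t\log n=o(L)$, so the extra query is harmless. We obtain a contradiction with $r=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growing}]
Suppose that the queries have size at most $n^a$. Choose a constant $k_0\geq28$ with $k_0/4-7>a$ and $4/(k_0-1)<\varepsilon$. For large $n$, make $k-k_0$ fixed vertices adjacent to all other vertices. What remains is $k_0$-$\Clique_{n'}$ with $n'\geq n/2$, and the algorithm contradicts Theorem~\ref{thm:main}.

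Finally, all outputs of a circuit can be learned with one query per symmetric gate and one query per output. Applying the first claim with $\varepsilon/2$ gives the other two.
\end{proof}

For Orthogonal Vectors we use the following reduction. A \emph{projection} substitutes a literal or a constant for each input bit, so it does not increase the depth or the size of a query.

\begin{theorem}[{\cite[proof of Theorem~11]{CLSS26}, as stated in~\cite{Chu26}}]\label{thm:clss}
For $k,r\geq2$ and $kb\leq m$, there is a projection from $(kb)$-$\Clique^r_m$ to $k$-$\OV_{n,d}$, where $n=\binom mb$ and $d=\binom k2m+\binom{r+k-1}{k-1}\binom mr$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:ov}]
Choose $r$ with $c_r\geq1-\varepsilon/(4k)$, and an integer $b\geq(8r+12)/\varepsilon$. Given $n$, take the largest $m$ with $\binom mb\leq n$, so that $n=\Theta(m^b)$. The dimension in Theorem~\ref{thm:clss} is $O(m^r)\leq n^\varepsilon$. Repeating vectors and appending zero coordinates gives a projection to $k$-$\OV_{n,\lceil n^\varepsilon\rceil}$. We have
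\[ m^{c_rkb-2r-3}\geq m^{b(k-\varepsilon/2)}\geq n^{k-\varepsilon}. \]
So Theorem~\ref{thm:main} shows that more than $m^{r-1}\geq n^{1/(2b)}$ queries are needed.
\end{proof}

\section{Open Problems}\label{sec:open}

A query argument cannot handle more than $\binom n2$ counting gates, since that many queries reveal the graph. Going further requires a limit on how the counts are processed. The first case to consider is parity.

\begin{question}
Fix a depth $h$ and a constant $a$. Is there a constant $k$ such that $k$-$\Clique_n$ has no depth-$h$ circuits of $n^a$ \textsf{AND}, \textsf{OR}, and parity gates?
\end{question}

Theorem~\ref{thm:ry} concerns deterministic protocols. For this reason our proof does not treat randomized algorithms, or threshold gates with arbitrary weights.

\begin{question}
Do randomized algorithms for $k$-$\Clique_n$ need $n^{2-O(1/k)}$ counting queries of constant depth and size $n^{k/4-O(1)}$?
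\end{question}

Finally, Chukhin's bound $n^{\Omega(k)}$ holds for polynomially large $k$. For growing $k$, Corollary~\ref{cor:growing} gives only a superpolynomial bound. Our reduction uses $\binom k2$ players, and Theorem~\ref{thm:ry} says nothing once their number exceeds $\log n$.

\begin{question}
Does the bound $n^{\Omega(k)}$ hold for $k=n^{\Omega(1)}$ in the presence of $n^{\Omega(1)}$ symmetric gates?
\end{question}

\section{Use of AI}

The results and the text of this paper were produced by an AI model, starting from~\cite{Chu26}. The proofs have not been formally verified.

\end{document}
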